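\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Av}{Av}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\im}{\mathrm{Im}\,}

\title{\bf The Length of Ramanujan-Type Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Ramanujan wrote the generating functions of $p(5n+4)$ and $p(7n+5)$ as sums of one and two infinite products. We prove that identities of bounded length exist for only finitely many progressions: every expression of the generating function of $p(mn+t)$ as a sum of generalized eta-quotients has more than $\sqrt{\varphi(m)/32}$ terms, whatever their levels, exponents and coefficients. The result extends to terms containing holomorphic modular forms. For $m$ prime to the level, it also extends to every partition function whose generating function is a generalized eta-quotient with a pole. We then give a probabilistic algorithm which decides whether the generating function of $p(mn+t)$ is a linear combination of prescribed products, and finds the coefficients. Its running time is polynomial in the number of binary digits of the input.

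\section{Introduction}

Let $\mathbb H$ be the upper half-plane. For $\tau\in\mathbb H$ and $\alpha\in\mathbb Q$, we write $q^\alpha=e^{2\pi i\alpha\tau}$ and
\[
(x;q)_\infty=\prod_{n\ge0}(1-xq^n),\qquad (x_1,\dots,x_r;q)_\infty=\prod_{j=1}^r(x_j;q)_\infty .
\]
Let $p(n)$ be the number of partitions of $n$. Ramanujan \cite{Ram} found that
\begin{align}
\sum_{n=0}^\infty p(5n+4)q^n&=5\frac{(q^5;q^5)_\infty^5}{(q;q)_\infty^6},\label{R5}\\
\sum_{n=0}^\infty p(7n+5)q^n&=7\frac{(q^7;q^7)_\infty^3}{(q;q)_\infty^4}+49q\frac{(q^7;q^7)_\infty^7}{(q;q)_\infty^8}.\notag
\end{align}
Further identities of this kind were obtained by Watson \cite{Wat}, Zuckerman \cite{Zuc}, Rademacher \cite{Rad} and Kolberg \cite{Kol}. Radu \cite{Radu15} designed an algorithm to produce them, and Smoot \cite{Smo} implemented it. Chen, Du and Zhao \cite{CDZ} extended Radu's approach to $\Gamma_1(N)$ and to the partition functions $b(n)$ given by
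\begin{equation}\label{bdef}
\sum_{n=0}^\infty b(n)q^n=\prod_{\delta|M}(q^\delta;q^\delta)_\infty^{r_\delta}
\prod_{\substack{\delta|M\\0<g<\delta}}(q^g,q^{\delta-g};q^\delta)_\infty^{r_{\delta,g}},
\end{equation}
with integer exponents. We call the right hand side of \eqref{bdef}, multiplied by any integral power of $q$, a \emph{standard product}.

The known identities become longer as the modulus increases. For $p(11n+6)$, the identity of Bilgici and Ekin \cite{BE} has $16$ standard products, and that of \cite{CDZ} has $19$. Chen, Du and Zhao \cite[Sect.~6]{CDZ} use a heuristic to keep their output short. It is natural to ask whether the growth comes from the methods, and whether products of a higher level would give short formulas. For congruences, Ahlgren and Boylan \cite{AB} proved that Ramanujan's three examples are the only ones of the form $p(\ell n+t)\equiv0\pmod\ell$ with $\ell$ prime. We know of no earlier lower bound for the length of the identities.

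Our main theorem shows that the growth cannot be avoided. By a \emph{product} we mean a function $q^\alpha u$, where $\alpha\in\mathbb Q$ and $u$ is a weakly holomorphic modular form without zeros in $\mathbb H$, of any integral or half-integral weight, on any congruence subgroup. Standard products are products, and they remain so when $q$ is replaced by $\zeta q^\beta$ with $\zeta$ a root of unity and $\beta$ a positive rational. Let $\varphi$ be Euler's function.

\begin{thm}\label{main}
Let $0\le t<m$. Suppose that
\begin{equation}\label{ident}
\sum_{n=0}^\infty p(mn+t)q^n=P_1h_1+\dots+P_sh_s,
\end{equation}
where the $P_i$ are products and the $h_i$ are nonzero holomorphic modular forms whose weights add up to $w$. Then
\begin{equation}\label{mainineq}
\varphi(m)\le 8s(4s-1)+8w .
\end{equation}
In particular, if the left hand side of \eqref{ident} is a linear combination of $s$ products, then $s>\sqrt{\varphi(m)/32}$.
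\end{thm}

Thus the length of any product identity for the modulus $5^k$, $7^k$ or $11^k$ grows exponentially with $k$. A product identity witnessing Ono's congruence \cite{Ono}
\[
p(59^4\cdot13n+111247)\equiv0\pmod{13}
\]
must have more than $2113$ terms. Eisenstein series, theta series and cusp forms of bounded weight do not change the order of the lower bound.

For every $m$ there is an identity \eqref{ident} with $s=1$ and $w=(m-1)/2$, so the dependence on $w$ in \eqref{mainineq} has the right order when $m$ is prime. There is also one with $s=m$ and $w=0$. We have not been able to close the gap between $\sqrt{\varphi(m)}$ and $m$ when $w=0$. For a single product and a prime modulus $m\ge 5$, we have a complete answer.

\begin{thm}\label{unique}
Let $m\ge5$ be a prime and $0\le t<m$. Then $\sum_{n\ge0}p(mn+t)q^n$ is a product if and only if $(m,t)=(5,4)$.
\end{thm}

We next consider the cost of finding and checking an identity. The algorithms in \cite{Radu15,CDZ}, like that of Frye and Garvan \cite{FG}, compare $q$-expansions up to a bound given by the orders at the cusps. This bound grows with the level and with the exponents, so in general it is exponential in the length of the input. The exponential cost can be avoided if a small probability of error is allowed. In the following theorem, a standard product is specified by the list of its factors, and all integers are written in binary.

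\begin{thm}\label{algo}
There is a probabilistic algorithm whose input consists of a function $b(n)$ as in \eqref{bdef}, integers $0\le t<m$, and standard products $P_1,\dots,P_s$. With probability at least $3/4$, it correctly
\begin{enumerate}
\item[\rm(1)] finds a basis of the linear relations among $P_1,\dots,P_s$;
\item[\rm(2)] decides whether $\sum_{n\ge0}b(mn+t)q^n$ is a linear combination of $P_1,\dots,P_s$, and if so finds such a combination with rational coefficients.
\end{enumerate}
Its running time is polynomial in $m$ and the length $L$ of the input. When $b(n)=p(n)$, it is polynomial in $L$ alone.
\end{thm}

Repetition makes the probability of error exponentially small, but the algorithm does not output a proof of the identity. The last assertion of Theorem \ref{algo} depends on Theorem \ref{main}.

Both theorems are proved with Wronskians. Their use to limit cancellation in sums of units is due to Voloch \cite{Vol} and to Brownawell and Masser \cite{BM}. Those results do not apply directly, because the left hand side of \eqref{ident} may have many zeros and the terms on the right need not cancel at any cusp. We adjoin three Rankin--Cohen brackets of each term. In the enlarged space, the leading term of the sum can be cancelled at every cusp. The resulting determinant is a modular Wronskian in the sense of Mason \cite{Mas}.

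Koiran, Portier and Tavenas \cite{KPT} used Wronskians to remove large exponents when testing polynomial identities. Our random evaluation is modelled on the random conjugates of Chen and Kao \cite{CK}, which were applied to cyclotomic identities in \cite{BPSW}. Here Jensen's formula and the valence formula play the role of the norm.

\section{A Gap Inequality for Sums of Products}\label{secgap}

Let $\Gamma=SL_2(\mathbb Z)$, and write $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ for its elements. Let $\M_0$ be the ring of holomorphic functions on $\mathbb H$ which are invariant under some $\Gamma(N)$ and meromorphic at the cusps. With $\eta(\tau)=q^{1/24}(q;q)_\infty$, put
\[
\M_k=\eta^{2k}\M_0\qquad(k\in\tfrac12\mathbb Z).
\]
These are our weakly holomorphic forms of weight $k$. The space $\M_k$ is stable under $F\mapsto F|\gamma=(c\tau+d)^{-k}F(\gamma\tau)$. A \emph{unit} is an element of some $\M_k$ without zeros in $\mathbb H$.

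We use the following classical facts; see \cite{KL,Rob}. The space $\M_k$ is stable under $\tau\mapsto\beta\tau+\beta'$ for rational $\beta>0$ and $\beta'$. The functions $\eta(\delta\tau)$ and
\[
\eta_{\delta,g}(\tau)=q^{\frac\delta2B_2(g/\delta)}(q^g,q^{\delta-g};q^\delta)_\infty,\qquad B_2(x)=\{x\}^2-\{x\}+\tfrac16,
\]
where $0<g<\delta$, are units of weights $\frac12$ and $0$. For $\gamma\in\Gamma(\delta)$, the operator $|\gamma$ multiplies each of them by a constant.

For nonzero $F\in\M_k$, let $\nu_\gamma(F)$ be the least exponent in the $q$-expansion of $F|\gamma$. We call $F$ \emph{holomorphic} if $\nu_\gamma(F)\ge0$ for all $\gamma$. The exponents of $F|\gamma$ depend only on $\gamma$ modulo some $N$. We denote by $\Av$ the average over $\Gamma/\Gamma(N)$, which does not change when $N$ is replaced by a multiple. The valence formula takes the form
\begin{equation}\label{val}
\Av\nu_\gamma(F)\le\frac k{12},\qquad\text{with equality if $F$ is a unit}.
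\end{equation}
Indeed, the product of the transforms of $F/\eta^{2k}$ over $\Gamma/\Gamma(N)$ is a nonzero polynomial in the modular invariant, and it is constant if $F$ is a unit. In particular, a holomorphic form has weight at least $0$.

We now define the \emph{gap} $\Delta_\gamma(F)$. If $F|\gamma$ has no negative exponent, put $\Delta_\gamma(F)=0$. Otherwise let $\nu=\nu_\gamma(F)$. Let $\nu'$ be the next negative exponent, or $0$ if there is none, and put
\[
\Delta_\gamma(F)=\nu'-\nu .
\]

\begin{thm}\label{gap}
Let $F=u_1h_1+\dots+u_sh_s$, where every term lies in $\M_k$, the $u_i$ are units, and the $h_i$ are holomorphic forms of weights $w_i$. Put $w=w_1+\dots+w_s$. Then
\begin{equation}\label{gapineq}
\Av\Delta_\gamma(F)\le\frac{s(4s-1)+w}{3}.
\end{equation}
\end{thm}

For example, the unit $\eta^{-24}=q^{-1}+24+\cdots$ has gap $1$ for every $\gamma$. So equality holds in \eqref{gapineq} with $s=1$ and $w=0$.

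For a polynomial $Q(\tau)$ of degree at most $2$ and $g\in\M_k$, define
\[
X_Qg=Qg'+\frac k2Q'g,
\]
where primes denote derivatives in $\tau$. Up to a constant, this is the first Rankin--Cohen bracket of $g$ with $Q$, the latter taken in weight $-2$. Since $(g|\gamma)'=(c\tau+d)^{-k-2}g'(\gamma\tau)-kc(c\tau+d)^{-k-1}g(\gamma\tau)$, we have
\begin{equation}\label{equi}
(X_Qg)|\gamma=X_{Q^\gamma}(g|\gamma),\qquad Q^\gamma(\tau)=(c\tau+d)^2Q(\gamma\tau),
\end{equation}
with both slash operators in weight $k$. The linear map $Q\mapsto Q^\gamma$ has determinant $1$.

The first lemma separates different weights and different powers of $q$. We say that a nonzero function in $q^\alpha\M_k$ has \emph{type} $(\alpha,k)$.

\begin{lem}\label{types}
The sum of the spaces $q^\alpha\M_k$, over all $\alpha\in\mathbb Q$ and $k\in\frac12\mathbb Z$, is direct.
\end{lem}

\begin{proof}
Suppose that $\sum_j q^{\alpha_j}\eta^{2k_j}G_j=0$, where the pairs $(\alpha_j,k_j)$ are distinct and the $G_j$ are nonzero and invariant under $\Gamma(N)$. Let $k$ be the largest $k_j$. Fix $\tau\in\mathbb H$ and $x\in\mathbb Q$, and choose a parabolic element $\gamma\in\Gamma(N)$ fixing $x$. As $n\to\infty$ we have $\gamma^n\tau\to x$. Moreover $|\eta(\gamma^n\tau)|\to\infty$, because $(\im\tau)^{1/4}|\eta(\tau)|$ is invariant under $\Gamma$. Evaluating the relation at $\gamma^n\tau$, dividing by $\eta^{2k}$ and taking the limit, we get
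\[
\sum_{k_j=k}e^{2\pi i\alpha_jx}G_j(\tau)=0 .
\]
This holds for all rational $x$, and hence for all real $x$. The $\alpha_j$ in this sum are distinct, so each $G_j(\tau)$ in it is zero. As $\tau$ is arbitrary, this is a contradiction.
\end{proof}

\begin{lem}\label{indep}
Let $g_1,\dots,g_s\in\M_k$ be linearly independent, and suppose that their span $U$ contains no nonzero constant. Then the $4s$ functions
\begin{equation}\label{four}
g_i,\quad X_1g_i,\quad X_\tau g_i,\quad X_{\tau^2}g_i\qquad(1\le i\le s)
\end{equation}
are linearly independent.
\end{lem}

\begin{proof}
Suppose that
\begin{equation}\label{rel}
f_0+X_1f_1+X_\tau f_2+X_{\tau^2}f_3=0
\end{equation}
with $f_0,\dots,f_3\in U$. This reads
\[
\tau^2f_3'+\tau(f_2'+kf_3)+\Big(f_0+f_1'+\frac k2f_2\Big)=0 .
\]
The three coefficients have a common period. Shifting $\tau$ by its multiples shows that all three vanish. Thus $f_3$ is constant, so $f_3=0$. Then $f_2$ is constant, so $f_2=0$.

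It remains to treat $f_0+X_1f_1=0$. For a suitable $N>0$, the matrix $\left(\begin{smallmatrix}1&0\\N&1\end{smallmatrix}\right)$ acts on $U$ as a nonzero scalar. By \eqref{equi}, we obtain $f_0+X_{(N\tau+1)^2}f_1=0$. This is a relation of the form \eqref{rel} with $N^2f_1$ in place of $f_3$. Hence $f_1=0$, and then $f_0=0$.
\end{proof}

Let $W(f_1,\dots,f_n)$ be the Wronskian with respect to $\tau$. For holomorphic functions, it vanishes identically if and only if they are linearly dependent. The product rule and the chain rule give
\begin{align}
W(hf_1,\dots,hf_n)&=h^nW(f_1,\dots,f_n),\label{W1}\\
W(f_1|\gamma,\dots,f_n|\gamma)(\tau)&=(c\tau+d)^{-nk-n(n-1)}W(f_1,\dots,f_n)(\gamma\tau),\label{W2}
\end{align}
where $|\gamma$ is taken in weight $k$.

\begin{proof}[Proof of Theorem \ref{gap}]
Put $g_i=u_ih_i$. We may assume that $F$ is not constant, since otherwise all its gaps are zero. The right hand side of \eqref{gapineq} decreases when a term is removed, and nonzero constants can be absorbed in the $u_i$. So we may assume that the $g_i$ are linearly independent.

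Suppose that $1=\sum\beta_ig_i$ with, say, $\beta_s\ne0$. Then $k=0$ by Lemma \ref{types}. The function $F-1/\beta_s$ has the same gaps as $F$. It is a combination of $g_1,\dots,g_{s-1}$, whose span does not contain $1$. Therefore we may assume that the hypotheses of Lemma \ref{indep} hold.

Let $n=4s$, and let $\Omega(g_1,\dots,g_s)$ be the Wronskian of the functions \eqref{four}. We abbreviate it to $\Omega$. It is holomorphic on $\mathbb H$, and it is nonzero by Lemma \ref{indep}. Put $\kappa=nk+n(n-1)$, which is an even integer. By \eqref{equi}, \eqref{W2} and the fact that $Q\mapsto Q^\gamma$ has determinant $1$,
\begin{equation}\label{Om}
(c\tau+d)^{-\kappa}\Omega(\gamma\tau)=\Omega(g_1|\gamma,\dots,g_s|\gamma)\qquad(\gamma\in\Gamma).
\end{equation}
For $\gamma$ in a suitable $\Gamma(N)$, we have $\eta^2|\gamma=\eta^2$ and $g_i|\gamma=\pm g_i$, and then the right hand side of \eqref{Om} equals $\Omega$.

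Now let $\gamma$ be arbitrary, and write $v_j=g_j|\gamma$. As $\im\tau\to\infty$, all entries in the four columns of $\Omega(v_1,\dots,v_s)$ belonging to $v_j$ are $O(|\tau|^2|q|^{\nu_\gamma(g_j)})$. It follows that $\Omega\in\M_\kappa$. We claim that
\begin{equation}\label{low}
\nu_\gamma(\Omega)\ge4\sum_{j=1}^s\nu_\gamma(g_j)+\Delta_\gamma(F).
\end{equation}
Powers of $\tau$ in an upper bound do not affect the least exponent of a $q$-series. So the estimates for the entries prove \eqref{low} when $\Delta_\gamma(F)=0$. Otherwise let $\nu$ and $\nu'$ be as in the definition of the gap. Since $F|\gamma=\sum v_j$, there is an index $l$ with $\nu_\gamma(g_l)\le\nu$. The determinant does not change if we replace $X_1v_l$ by
\[
\sum_{j=1}^s\big(X_1v_j-2\pi i\nu\,v_j\big)=(F|\gamma)'-2\pi i\nu\,(F|\gamma).
\]
This function and all its derivatives are $O(|q|^{\nu'})$, and $\nu'\ge\nu_\gamma(g_l)+\Delta_\gamma(F)$. This proves \eqref{low}.

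Since $h_j$ is holomorphic and $u_j$ is a unit of weight $k-w_j$, we see from \eqref{val} that
\[
\Av\nu_\gamma(g_j)\ge\Av\nu_\gamma(u_j)=\frac{k-w_j}{12}.
\]
Averaging \eqref{low} and applying \eqref{val} to $\Omega$, we conclude that
\[
\Av\Delta_\gamma(F)\le\frac{nk+n(n-1)}{12}-\frac{4(sk-w)}{12}=\frac{s(4s-1)+w}{3}.\qedhere
\]
\end{proof}

\section{Identities for $p(mn+t)$}\label{secp}

To apply Theorem \ref{gap}, we need the expansions of a dissection component at the cusps. The computation follows Radu \cite{Radu09}. Write \eqref{bdef} as $q^\sigma\phi$, where $\phi$ is a unit of weight $k$, and put
\begin{equation}\label{filter}
g_{m,t}(\tau)=q^{\frac{t-\sigma}m}\sum_{n=0}^\infty b(mn+t)q^n
=\frac1m\sum_{j\bmod m}e^{-2\pi ij(t-\sigma)/m}\,\phi\Big(\frac{\tau+j}m\Big).
\end{equation}
Each summand on the right depends only on $j$ modulo $m$, and is a unit in $\M_k$. This is the identity with $m$ products mentioned in the introduction.

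\begin{lem}\label{cusp}
Let $\gamma\in\Gamma$, $j\in\mathbb Z$ and $D=\gcd(a+jc,m)$. There are $\gamma_j\in\Gamma$ and $b_j\in\mathbb Z$ such that
\begin{equation}\label{dec}
\begin{pmatrix}a+jc&b+jd\\mc&md\end{pmatrix}=\gamma_j\begin{pmatrix}D&b_j\\0&m/D\end{pmatrix}.
\end{equation}
For any such choice, $|\gamma$ maps $\phi((\tau+j)/m)$ to a nonzero constant multiple of
\[
(\phi|\gamma_j)\Big(\frac{D^2\tau+Db_j}m\Big).
\]
If $\gcd(c,m)=1$, then $D=m$ for exactly one $j$ modulo $m$.
\end{lem}

\begin{proof}
The left hand side of \eqref{dec} is $\left(\begin{smallmatrix}1&j\\0&m\end{smallmatrix}\right)\gamma$. Since $a+jc$ is prime to $c$, the entries of its first column have greatest common divisor $D$. Row reduction gives \eqref{dec}. Comparing bottom rows, the automorphy factor of $\gamma_j$ at $(D^2\tau+Db_j)/m$ is $D(c\tau+d)$. This gives the second assertion. The third holds because $a+jc\equiv0\pmod m$ has a unique solution.
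\end{proof}

For the rest of this section $b(n)=p(n)$, so that $\phi=1/\eta$ and $\sigma=1/24$. By Lemma \ref{cusp}, the $j$-th summand contributes to $g_{m,t}|\gamma$ the exponents
\begin{equation}\label{exps}
\frac{D^2}m\Big(n-\frac1{24}\Big),\qquad n\ge0 .
\end{equation}
These are at least $-m/24$, so $\eta^mg_{m,t}$ is holomorphic of weight $(m-1)/2$. This gives \eqref{ident} with $s=1$ and $w=(m-1)/2$. It is the formula coming from $m$-cores; see Garvan, Kim and Stanton \cite{GKS}.

\begin{lem}\label{pgap}
For $m\ge2$ and $0\le t<m$, we have $\Av\Delta_\gamma(g_{m,t})\ge\varphi(m)/24$.
\end{lem}

\begin{proof}
Let $\ell_0$ be the least prime factor of $m$, and suppose that $\gcd(c,m)=1$. One summand has $D=m$, and its only negative exponent is $-m/24$. Every other summand has $D\le m/\ell_0$, and so its exponents are at least $-m/(24\ell_0^2)$. Hence
\[
\nu_\gamma(g_{m,t})=-\frac m{24},\qquad
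\Delta_\gamma(g_{m,t})\ge\frac m{24}\Big(1-\frac1{\ell_0^2}\Big)\ge\frac m{24}\prod_{\ell|m}\Big(1-\frac1{\ell^2}\Big),
\]
where $\ell$ runs over primes. The proportion of $\gamma$ with $\gcd(c,m)=1$ is $\prod_{\ell|m}\ell/(\ell+1)$. Multiplying it by the lower bound for the gap gives $\varphi(m)/24$.
\end{proof}

For example, by \eqref{R5} we have $g_{5,4}=5\eta(5\tau)^5/\eta(\tau)^6$. When $5\nmid c$, the negative exponents are $-5/24$ and $-1/120$. When $5|c$, there are none. The average gap is $\frac56\cdot\frac15=\varphi(5)/24$.

\begin{proof}[Proof of Theorem \ref{main}]
The case $m=1$ is trivial, so let $m\ge2$. By Lemma \ref{types}, we may delete from \eqref{ident} all terms whose type differs from that of the left hand side. This does not increase $s$ or $w$. After cancelling the common power of $q$, we obtain an expression for $g_{m,t}$ to which Theorem \ref{gap} applies. Together with Lemma \ref{pgap}, it gives
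\[
\frac{\varphi(m)}{24}\le\frac{s(4s-1)+w}3,
\]
which is \eqref{mainineq}. The last assertion is the case where every $h_i$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
One direction is \eqref{R5}. For the other, suppose that the series is a product. Then $g_{m,t}$ is a unit of weight $-\frac12$.

If $m\nmid c$, we have seen that $\nu_\gamma(g_{m,t})=-m/24$. If $m|c$, then $D=1$ for all $j$, and \eqref{dec} gives $ab_j\equiv b+jd\pmod m$. So the $b_j$ are distinct modulo $m$. By Lemma \ref{cusp},
\[
g_{m,t}|\gamma=\sum_{n=0}^\infty p(n)K(n)q^{(n-1/24)/m},\qquad K(n)=\sum_{j=0}^{m-1}C_je^{2\pi inb_j/m},
\]
with nonzero constants $C_j$. Thus $K(n)\ne0$ for some $0\le n\le m-1$, and
\begin{equation}\label{up}
\nu_\gamma(g_{m,t})\le\frac{24m-25}{24m}\qquad(m|c).
\end{equation}
The equality case of \eqref{val} now yields
\[
-\frac1{24}\le-\frac m{m+1}\cdot\frac m{24}+\frac1{m+1}\cdot\frac{24m-25}{24m},
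\]
that is, $m^2-m-1\le24-25/m$. This fails for $m\ge7$. For $m=5$ both sides equal $19$, so \eqref{up} is an equality for every $\gamma$ with $5|c$. Taking the identity matrix, we find that $(t-\frac1{24})/5=\frac{19}{24}$. Hence $t=4$.
\end{proof}

\section{Sketch of the Algorithm}\label{sketch}

We turn to Theorem \ref{algo}. Let $f(q)$ be the series \eqref{bdef}, and put $\zeta=e^{2\pi i/m}$ and $J=s+m$. Consider the functions
\[
R_i=q^tP_i(q^m)\quad(1\le i\le s),\qquad R_{s+1+j}=\zeta^{-jt}f(\zeta^jq)\quad(0\le j<m).
\]
Then
\begin{equation}\label{S}
R_{s+1}+\dots+R_J=mq^t\sum_{n=0}^\infty b(mn+t)q^{mn}.
\end{equation}
So it suffices to determine the linear relations among $R_1,\dots,R_J$. The type of each $R_i$ can be read off from its factors. By Lemma \ref{types}, different types can be treated separately.

Let $\theta=q\,d/dq$. For a list $I=(i_1,\dots,i_r)$ of $r\le J$ indices such that the corresponding functions have the same type, define
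\[
\W_I=\det\left(\frac{\theta^aR_{i_b}}{R_{i_b}}\right)_{0\le a<r,\ 1\le b\le r}.
\]
This series is zero if and only if $R_{i_1},\dots,R_{i_r}$ are linearly dependent. Suppose that $\W_I\ne0$ and $R_j=\sum_{i\in I}\lambda_{ij}R_i$. Let $I(i,j)$ be the list obtained from $I$ by replacing $i$ with $j$. By Cramer's rule,
\begin{equation}\label{cramer}
\lambda_{ij}=\frac{\W_{I(i,j)}}{\W_I}\cdot\frac{R_j}{R_i}.
\end{equation}

The algorithm uses the following parameters. Let $N$ be $m^2$ times the product of the moduli $\delta$ of all factors listed in $f,R_1,\dots,R_s$. Let $A$ be the largest of the following numbers: $N$, $J$, the absolute value of the leading exponent of each $R_i$, and twice the sum of the absolute values of the exponents of the factors of each $R_i$. Put
\[
y=\frac1{8A^5},\qquad\varrho=\frac{y^3}{16A},\qquad H=3(536J)^J\Big(\frac J\varrho\Big)^{J^2},\qquad\varepsilon=H^{-8(m+1)J^2}.
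\]
Let $T$ be the least power of $2$ with $T\ge H/(\varepsilon y)$. These are rational numbers whose binary lengths are polynomial in $L$ and $m$.

\begin{description}
\item[Step 1] Compute the types of $R_1,\dots,R_J$ and the above parameters.

\item[Step 2] Choose $x_0$ uniformly from $\{0,1/T,\dots,(T-1)/T\}$, and put $\tau_0=x_0+2iy$. To test a series $\W_I$, compute $\W_I(\tau_0)$ with error at most $\varepsilon/4$. Declare $\W_I$ to be nonzero if and only if the result has absolute value greater than $\varepsilon/2$.

\item[Step 3] For $j=1,\dots,J$ in turn, let $I$ consist of $j$ and the indices of the same type retained so far. Retain $j$ if $\W_I$ is declared to be nonzero.

\item[Step 4] Use \eqref{cramer} at $\tau_0$ to approximate the coordinates $\lambda_{ij}$ of each $R_j$ with respect to the retained functions.

\item[Step 5] For each retained $i$, approximate $\mu_i=\sum_{j>s}\lambda_{ij}$. Decide which of these numbers vanish, and recover the required rational coefficients by continued fractions.
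\end{description}

Section \ref{axis} justifies the test in Step 2. Section \ref{eval} shows how to carry out the computations.

\section{Wronskians Near the Real Axis}\label{axis}

A nonzero series $\W_I$ may vanish to exponentially high order at $q=0$. At a fixed point of the unit disc it may then be too small to detect. The next theorem shows that this rarely happens at $\tau_0$.

\begin{thm}\label{test}
If $\W_I\ne0$, then the probability that $|\W_I(\tau_0)|<\varepsilon$ is at most $1/(8J^2)$.
\end{thm}

We first bound the size, the order and the leading coefficient of $\W_I$.

\begin{lem}\label{bounds}
The series $\W_I$ lies in $\mathbb Z[\zeta][[q]]$, and $|\W_I(\tau)|\le H/3$ for $\im\tau\ge y$. If $\W_I=\omega q^\nu+\cdots$ with $\omega\ne0$, then $\nu\le A^5$, every conjugate of $\omega$ has absolute value at most $H$, and $|\omega|\ge H^{1-m}$.
\end{lem}

\begin{proof}
Each $R=R_i$ is a power of $\zeta$ times
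\[
q^e\prod_{n\ge1}\big(1-(\zeta^jq)^n\big)^{a_n},
\]
with integers $|e|\le A$ and $|a_n|\le A$. Hence $\theta^aR/R\in\mathbb Z[\zeta][[q]]$. The coefficient of $q^n$ in $\theta R/R$ has absolute value at most $A(n+1)^2$. For $\im\tau\ge y/2$ we have $1-|q|\ge y/2$, and so
\[
\Big|\frac{\theta R}R\Big|\le\frac{2A}{(1-|q|)^3}\le\frac1\varrho .
\]
Integrating, we get
\begin{equation}\label{local}
\Big|\frac{R(\tau+z)}{R(\tau)}\Big|\le e^{2\pi}<536\qquad(\im\tau\ge y,\ |z|\le\varrho).
\end{equation}
By Cauchy's estimate, $|\theta^aR/R|\le536(J/\varrho)^J$ for $a<J$ and $\im\tau\ge y$. Expanding the determinant gives $|\W_I|\le H/3$.

Write $R_i=q^\alpha u_i$ for $i\in I$, where the $u_i$ are units of the same weight. By \eqref{W1}, $\W_I$ is a constant multiple of $W(u_{i_1},\dots,u_{i_r})/(u_{i_1}\cdots u_{i_r})$. Conjugation by $\tau\mapsto\tau+j/m$ maps $\Gamma(m^2\delta)$ into $\Gamma(\delta)$, so $\Gamma(N)$ acts on each $u_i$ by scalars. These scalars cancel in the quotient. By \eqref{W2}, $\W_I$ is therefore a modular form of weight $r(r-1)$ on $\Gamma(N)$. It is holomorphic at the cusps, since $\theta^a(u_i|\gamma)/(u_i|\gamma)$ has no negative exponent. The index of $\Gamma(N)$ is at most $N^3$, so \eqref{val} gives
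\[
\nu\le N^3J^2/12\le A^5 .
\]

Cauchy's estimate on $|q|=e^{-2\pi y}$ now gives $|\omega|\le\frac H3e^{2\pi\nu y}\le H$. A Galois conjugate of $\W_I$ has the same order $\nu$, and it is formed from functions of the same shape as the $R_i$. So the same bound holds for all conjugates of $\omega$. Finally, $\omega$ is a nonzero algebraic integer of degree at most $m$, so $|\omega|\ge H^{1-m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{test}]
By Jensen's formula and Lemma \ref{bounds},
\[
\int_0^1\log|\W_I(x+2iy)|\,dx\ge\log|\omega|-4\pi\nu y\ge-m\log H .
\]
Thus the nonnegative function $\log(H/|\W_I(x+2iy)|)$ has integral at most $(m+1)\log H$. On the set
\[
E=\{x\in[0,1):|\W_I(x+2iy)|<2\varepsilon\}
\]
it is at least $\log(1/\varepsilon)=8(m+1)J^2\log H$. Hence $E$ has measure at most $1/(8J^2)$.

By Cauchy's estimate, $|\W_I'|\le H/y$ on the line $\im\tau=2y$. If $|\W_I(\tau_0)|<\varepsilon$, then the whole interval $[x_0,x_0+1/T)$ lies in $E$. These intervals are disjoint for different $x_0$, and the theorem follows.
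\end{proof}

\section{Evaluating the Products}\label{eval}

At $\tau_0$ the infinite products converge far too slowly to be used directly. We apply the usual reduction of the arguments of a theta function; see, for example, Labrande \cite{Lab}.

\begin{lem}\label{compute}
Let $\tau\in\mathbb H\cap\mathbb Q(i)$. A value of $\log R_j(\tau)$ can be computed with error at most $2^{-B}$ in time polynomial in $L$, $m$, $B$ and the length of $\tau$. The number $\W_I(\tau_0)$ can be computed with error at most $2^{-B}$ in time polynomial in $L$, $m$ and $B$.
\end{lem}

\begin{proof}
Put $\Theta(z,\tau)=(q,x,q/x;q)_\infty$, where $x=e^{2\pi iz}$. Then
\[
(q^\delta;q^\delta)_\infty=\Theta(\delta\tau,3\delta\tau),\qquad
(q^g,q^{\delta-g};q^\delta)_\infty=\frac{\Theta(g\tau,\delta\tau)}{\Theta(\delta\tau,3\delta\tau)} .
\]
The exponents in $R_j$ are integers of polynomial length, and replacing $q$ by $\zeta q$ translates $\tau$ by $1/m$. So it is enough to compute $\log\Theta(z,\tau)$ modulo $2\pi i$ for $z,\tau\in\mathbb Q(i)$ with $z\notin\mathbb Z+\mathbb Z\tau$.

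The function $\vartheta(z,\tau)=e^{\pi i\tau/4-\pi iz}\Theta(z,\tau)$ is odd in $z$ and satisfies Jacobi's formulas
\begin{align*}
\vartheta(z,\tau+1)&=e^{\pi i/4}\vartheta(z,\tau),\\
\vartheta(z/\tau,-1/\tau)&=-i\sqrt{-i\tau}\,e^{\pi iz^2/\tau}\vartheta(z,\tau),\\
\vartheta(z+a\tau+b,\tau)&=(-1)^{a+b}e^{-\pi ia^2\tau-2\pi iaz}\vartheta(z,\tau)\qquad(a,b\in\mathbb Z).
\end{align*}
Gauss reduction moves $\tau$ to the standard fundamental domain by $O(1+\log^+(1/\im\tau))$ integer translations and inversions. All intermediate arguments lie in $\mathbb Q(i)$ and have polynomial length. We may then arrange that $|\mathrm{Re}\,z|\le\frac12$ and $0\le\im z\le\frac12\im\tau$. Each step changes the logarithm by an elementary expression in these arguments.

At the reduced point $|q|\le e^{-\pi\sqrt3}$, so the series for $\log\big(\Theta(z,\tau)/(1-x)\big)$ converges at a fixed geometric rate. Since $z$ is a nonzero element of $\mathbb Q(i)$ of polynomial length, $\log(1/|1-x|)$ is bounded above by a polynomial. Hence $\log(1-x)$ can also be computed in polynomial time. This proves the first assertion.

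For the second, let $G(z)=R_j(\tau_0+z)/R_j(\tau_0)$. By \eqref{local}, $|G|<536$ on $|z|\le\varrho$. By the first assertion, we can evaluate $G$ at rational points of this disc. For $a<J$ and $0<h\le\varrho/(2J)$, the quotient
\[
h^{-a}\sum_{v=0}^a(-1)^{a-v}\binom avG(vh)
\]
is a weighted average of $G^{(a)}$ on $[0,ah]$. So it differs from $G^{(a)}(0)$ by at most
\[
536\,ah\,(a+1)!\,(2/\varrho)^{a+1}.
\]
A step $h$ and a working precision of polynomial length therefore give the entries of $\W_I(\tau_0)$ to the required accuracy. These entries are bounded by $H$, so their determinant can be computed to the required accuracy as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algo}]
Consider the run of Steps 3 and 4 in which every test is answered correctly. It involves at most $J+J^2\le2J^2$ series $\W_I$, and these do not depend on $\tau_0$. By Theorem \ref{test}, with probability at least $3/4$ each nonzero one has absolute value at least $\varepsilon$ at $\tau_0$. Assume that this event occurs. Then the actual run coincides with the correct one. The retained functions form a basis of the span of $R_1,\dots,R_J$, and those with $i\le s$ form a basis of the span of $R_1,\dots,R_s$.

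Fix a retained index $i$. Let $I$ be the list of retained indices of its type, and let $\omega$ be the leading coefficient of $\W_I$. We have $\lambda_{ij}=0$ if $R_j$ has another type, or if $\W_{I(i,j)}=0$. In the remaining cases we compare leading coefficients in \eqref{cramer}. The leading coefficients of $R_i$ and $R_j$ are roots of unity. By Lemma \ref{bounds}, each of the numbers $\lambda_{ij}$ and $\mu_i$ thus has the form $\xi/\omega$, where $\xi\in\mathbb Z[\zeta]$ has all its conjugates bounded by $mH$. Taking norms, we obtain two facts about such a number:
\begin{enumerate}
\item[(a)] if it is nonzero, its absolute value lies between $(mH)^{-m}$ and $mH^m$;
\item[(b)] if it is rational, its denominator divides the norm of $\omega$, and so is at most $H^m$.
\end{enumerate}
When $\lambda_{ij}\ne0$, it follows from (a) and \eqref{cramer} that
\[
|R_j(\tau_0)/R_i(\tau_0)|\le mH^{m+1}/\varepsilon .
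\]
So this ratio can be computed from the two logarithms. Since $|\W_I(\tau_0)|\ge\varepsilon$, Lemma \ref{compute} yields every $\lambda_{ij}$ and $\mu_i$ with error less than $\frac14(mH)^{-2m}$ in polynomial time. By (a), this decides which of them vanish. By (b), continued fractions recover any of them that is rational.

The series $R_1,\dots,R_s$ have rational coefficients. So for $j\le s$ the $\lambda_{ij}$ are rational, and they give the relations required in (1). By \eqref{S}, the series in (2) lies in the span of the $P_i$ if and only if $\mu_i=0$ for all retained $i>s$. In that case the other $\mu_i$ are rational, and
\[
\sum_{n=0}^\infty b(mn+t)q^n=\frac1m\sum_{\substack{i\le s\\ i\text{ retained}}}\mu_iP_i .
\]
We stop the algorithm if it exceeds the polynomial time bound just obtained, so that this bound holds for every $\tau_0$.

Finally, let $b(n)=p(n)$. Since $\varphi(m)\ge\sqrt{m/2}$, Theorem \ref{main} shows that the answer in (2) is negative whenever $m\ge2048s^4$. In that case we obtain (1) by running the algorithm with $m=1$ and $t=0$. Otherwise $m$ is bounded by a polynomial in $L$.
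\end{proof}

\section{More General Partition Functions}\label{general}

We end by extending Theorem \ref{main} to the functions $b(n)$ in \eqref{bdef}. As in Sect.~\ref{secp}, write their generating function as $q^\sigma\phi$, where $\phi$ is a unit. Its weight is $\frac12\sum r_\delta$. The bound below does not depend on the exponents $r_\delta$ and $r_{\delta,g}$.

\begin{thm}\label{gen}
Suppose that $\phi$ has a pole at some cusp. Let $\gcd(m,M)=1$ and $0\le t<m$. If
\[
\sum_{n=0}^\infty b(mn+t)q^n=P_1h_1+\dots+P_sh_s,
\]
with $P_i$, $h_i$ and $w$ as in Theorem \ref{main}, then
\[
\varphi(m)\le11M^4\big(s(4s-1)+w\big).
\]
\end{thm}

A holomorphic form of weight at most $0$ is constant. So the hypothesis holds whenever $\sum r_\delta\le0$ and the series \eqref{bdef} is not $1$. For example, the theorem applies to overpartitions, to broken $k$-diamond partitions, to Andrews' singular overpartitions, and to the Rogers--Ramanujan, G\"ollnitz--Gordon and cubic continued fractions, all of which are treated in \cite{CDZ}. The hypothesis cannot simply be dropped: by Atkin and Swinnerton-Dyer \cite{ASD}, every nonzero component of the dissection of $(q;q)_\infty$ modulo a prime $m>3$ is a single product.

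\begin{proof}[Proof of Theorem \ref{gen}]
We may assume that $m\ge2$. With $e=\gcd(c,\delta)$, we have
\[
\nu_\gamma(\eta(\delta\tau))=\frac{e^2}{24\delta},\qquad
\nu_\gamma(\eta_{\delta,g})=\frac{e^2}{2\delta}B_2\Big(\frac{ag}e\Big);
\]
see \cite{Rob}. Up to a constant factor, $\phi|\gamma$ depends only on $\gamma$ modulo $M$. In particular its exponents are congruent to one another modulo $1/M$, and so they all lie in $\frac1{24M}\mathbb Z$.

Let $-\rho<0$ be the minimum of $\nu_\gamma(\phi)$, attained at $\gamma^*$. Both $\rho$ and $\Delta_{\gamma^*}(\phi)$ are at least $1/(24M)$.

In \eqref{filter}, choose the representatives $j$ to be multiples of $M$. Suppose that $\gcd(c,m)=1$, and let $j$ be the representative with $m\mid a+jc$. In \eqref{dec} we may take $b_j=0$ and
\[
\gamma_j=\begin{pmatrix}(a+jc)/m&b+jd\\c&md\end{pmatrix}\equiv\begin{pmatrix}am^{-1}&b\\c&md\end{pmatrix}\pmod M .
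\]
Thus $\gamma_j\equiv\gamma^*\pmod M$ for exactly one class of $\gamma$ modulo $M$. Suppose that $\gamma$ lies in this class. By Lemma \ref{cusp}, the $j$-th summand has least exponent $-\rho m$, and its other exponents are at least $-\rho m+m\Delta_{\gamma^*}(\phi)$. The remaining summands have $D\le m/2$, so their exponents are at least $-\rho m/4$. Hence $g_{m,t}\ne0$, and
\[
\Delta_\gamma(g_{m,t})\ge m\min\Big\{\Delta_{\gamma^*}(\phi),\frac{3\rho}4\Big\}\ge\frac m{32M}.
\]
By the Chinese remainder theorem, the proportion of such $\gamma$ is at least
\[
\frac1{M^3}\prod_{\ell|m}\frac\ell{\ell+1}\ge\frac{\varphi(m)}{mM^3}.
\]
Therefore $\Av\Delta_\gamma(g_{m,t})\ge\varphi(m)/(32M^4)$. Applying Lemma \ref{types} and Theorem \ref{gap} as in the proof of Theorem \ref{main}, we obtain
\[
\varphi(m)\le\frac{32}3M^4\big(s(4s-1)+w\big).\qedhere
\]
\end{proof}

\end{document}
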